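\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lines}{\mathcal{L}}

\title{Permutations with Few Agreements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Call a set $T\subset S_n$ \emph{$k$-separated} if any two distinct permutations in $T$ agree on fewer than $k$ points. Such a set has at most $n(n-1)\cdots(n-k+1)$ members, with equality exactly when it is sharply $k$-transitive. We show that for all large $n$ and every $k\le n$ there is a $k$-separated set of size at least $n^{k/10}$, and that there is one of size $n^{(1-o(1))k}$ whenever $k/\sqrt n\to\infty$. This determines the logarithm of the size of the largest permutation code, a quantity introduced by Deza and Frankl, up to an absolute constant factor for every minimum distance, and asymptotically when $k\gg\sqrt n$. For fixed $k$, the best exponent previously known to us was of order $\log k$. The proof converts an arbitrary code over an alphabet of size about $n/4$ into a permutation code without creating new agreements, using perfect matchings in sparse random graphs.
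\end{abstract}

\section{Introduction}

The Singleton bound says that if any two words in a subset of $[n]^n$ agree in fewer than $k$ positions, then the subset has size at most $n^k$. When $n$ is a prime power, the polynomials of degree less than $k$ over $\F_n$ attain this bound. This paper asks how much is lost if every word is required to be a permutation.

We write $[n]=\{1,\ldots,n\}$. For two words $u,w$ with the same index set, $\agr(u,w)$ is the number of positions at which they agree; in particular, $\agr(\sigma,\tau)=|\{i:\sigma(i)=\tau(i)\}|$ for $\sigma,\tau\in S_n$. A set of words or permutations is \emph{$k$-separated} if $\agr(u,w)<k$ for all distinct members $u,w$. For $1\le k\le n$, let $\omega(n,k)$ be the largest size of a $k$-separated subset of $S_n$. In the language of coding theory, this is the size $M(n,n-k+1)$ of the largest permutation code of length $n$ and minimum distance $n-k+1$.

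A member of a $k$-separated set is determined by its first $k$ values, so
\begin{equation}\label{eq:upper}
\omega(n,k)\le n(n-1)\cdots(n-k+1)\le n^k .
\end{equation}
The first inequality is an equality if and only if $S_n$ has a sharply $k$-transitive subset. We prove that (\ref{eq:upper}) is always correct up to a constant factor in the exponent, and that the exponent is asymptotically correct once $k$ is much larger than $\sqrt n$.

\subsection{History and related results}

Deza and Frankl \cite{DF} posed two dual problems in 1977. The first is to find the largest size $\alpha(n,k)$ of a \emph{$k$-intersecting} family in $S_n$, one in which any two members agree on at least $k$ points. The second is to find $\omega(n,k)$. A $k$-intersecting family meets each translate of a $k$-separated set at most once, and averaging over the translates gives
\begin{equation}\label{eq:cc}
\alpha(n,k)\,\omega(n,k)\le n!.
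\end{equation}

The first problem is now essentially solved. Ellis, Friedgut and Pilpel \cite{EFP} proved that $\alpha(n,k)=(n-k)!$ when $n$ is large in terms of $k$, and conjectured the answer for all $n$ and $k$. After further work, including that of Kupavskii \cite{Kup}, their conjecture was proved for all $k$ and all $n>n_0$ by Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS}.

These proofs make no use of (\ref{eq:cc}). As explained in \cite{EFP}, that inequality gives the exact value of $\alpha(n,k)$ when a sharply $k$-transitive set exists, but such sets are very scarce. By a theorem of Jordan \cite{Jordan}, the only sharply $k$-transitive groups with $k\ge4$ are symmetric groups, alternating groups, $M_{11}$ and $M_{12}$, and no sets with other parameters have been found. It is natural to ask whether there are at least good approximations to such sets, and this is the second problem of Deza and Frankl.

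That problem has a large literature, beginning with \cite{DF,BCD}; see \cite{AJMR} for recent work. The lower bounds known to us are of three kinds.

\begin{itemize}
\item \emph{Greedy bounds.} At most $n!/k!$ permutations have $k$ or more fixed points, so $\omega(n,k)\ge k!$. This is the Gilbert--Varshamov bound of \cite{DF}, up to a factor of $3$. It has been improved in some ranges by factors of order at most $n$ \cite{TVV,WZYG}. For $k=n^\beta$, these arguments give $n^{(\beta+o(1))k}$.

\item \emph{Intersecting $S_n$ with a coset of a linear code.} Jin \cite{Jin} and Micheli and Neri \cite{MN} obtained bounds which are strong when $k$ is close to $n$. They carry a loss of about $e^{-n}$, the probability that a random word is a permutation, and so they say nothing when $k$ is much smaller than $n/\log n$.

\item \emph{Algebraic families of bijections.} These include $\mathrm{PGL}_2(q)$, families built from orthogonal Latin squares \cite{CKL}, permutation polynomials \cite{CCD}, and permutation rational functions \cite{Bereg}. For fixed $k$ and special $n$, compositions of bijections of small degree, or linearized polynomials, give sets of size $n^{\Theta(\log k)}$. We know of no earlier construction whose exponent grows faster with $k$.
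\end{itemize}

For fixed $k$, then, the exponent of $\omega(n,k)$ was only known to lie between a multiple of $\log k$ and $k$, and even this lower bound needed special values of $n$.

\subsection{Our main results}

\begin{theorem}\label{thm:order}
There is an absolute constant $n_0$ such that for all $n\ge n_0$ and all $1\le k\le n$,
\[
n^{k/10}\le\omega(n,k)\le n^k .
\]
For fixed $k$, we have $\omega(n,k)=\Omega_k\big(n^{\lceil k/9\rceil}\big)$.
\end{theorem}

No arithmetic condition on $n$ is needed. For larger $k$ we find the exponent exactly.

\begin{theorem}\label{thm:asymp}
Let $k=k(n)\le n$. If $k/\sqrt n\to\infty$, then
\[
\omega(n,k)=n^{(1-o(1))k}.
\]
If $k/(\sqrt n\log n)\to\infty$, then $(1/4-o(1))\,n\le\omega(n,k)^{1/k}\le n$.
\end{theorem}

The greedy bound gives the first conclusion of Theorem \ref{thm:asymp} only for $k=n^{1-o(1)}$, and a conclusion like the second only for $k$ linear in $n$. Since $\alpha(n,k)\ge(n-k)!\ge n!/n^k$, we also learn how much is lost in the averaging argument.

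\begin{cor}\label{cor:cc}
If $k\le n$ and $k/(\sqrt n\log n)\to\infty$, then
\[
(1/4-o(1))^k\,n!\le\alpha(n,k)\,\omega(n,k)\le n!.
\]
\end{cor}

Both theorems follow from a single inequality.

\begin{theorem}\label{thm:explicit}
Let $0<\epsilon\le1/40$, and let $n$ be sufficiently large in terms of $\epsilon$. Then for all $1\le k\le n$,
\[
\omega(n,k)\ge\frac18\Big(\big(\tfrac14-\epsilon\big)n\Big)^{m},
\qquad\text{where } m=\max\big\{\lceil k/9\rceil,\ k-2\sqrt n\big\}.
\]
\end{theorem}

The main step is the following transfer theorem. It says that the requirement of bijectivity costs only constant factors in the length, the alphabet size and the number of codewords.

\begin{theorem}\label{thm:transfer}
Let $\epsilon>0$, let $n$ be sufficiently large in terms of $\epsilon$, and let $q$ be a positive integer with $q\le(1/4-\epsilon)n$. For every $C\subset[q]^{2n}$ there are a subset $C'\subset C$ with $|C'|\ge|C|/8$ and a map $\phi:C'\to S_n$ such that
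\[
\agr(\phi(u),\phi(w))\le\agr(u,w)\qquad\text{for all }u,w\in C'.
\]
\end{theorem}

We should say what is not proved here. We do not find the exact exponent of $\omega(n,k)$ for any fixed $k\ge4$, and we do not decide whether further sharply $k$-transitive sets exist. For $n^{1/9}\le k\le2\sqrt n$, our bound is no better than the greedy one. The finitely many open cases of the conjecture in \cite{EFP} are not addressed.

The proof uses three classical ideas. The first is to encode the symbols of a word by disjoint sets, as Kautz and Singleton did \cite{KS}. The second is to average over random copies of a code, as in the Bassalygo--Elias argument. The third is Walkup's theorem on perfect matchings \cite{Walkup}. The codes to which we apply Theorem \ref{thm:transfer} are standard. What is new is the way in which a codeword is made to supply a sparse graph, from which a permutation is then extracted.

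\subsection{Structure of the paper}

Section \ref{sec:background} fixes notation and states the known results that we use. In Section \ref{sec:transfer} we prove Theorem \ref{thm:transfer}. Section \ref{sec:codes} describes the two codes that we need, and Section \ref{sec:main} deduces the main theorems. Section \ref{sec:open} lists some open problems.

\section{Background}\label{sec:background}

\subsection{Cells and lines}

The elements of $[n]\times[n]$ are called \emph{cells}. A \emph{line} is a row $\{i\}\times[n]$ or a column $[n]\times\{j\}$, and $\Lines$ denotes the set of all $2n$ lines. We identify $\sigma\in S_n$ with the set of cells $\{(i,\sigma(i)):i\in[n]\}$. A permutation is thus a set containing exactly one cell of each line, and $\agr(\sigma,\tau)=|\sigma\cap\tau|$. The positions of words in $[q]^{2n}$ will be indexed by $\Lines$.

\subsection{Walkup's theorem}

\begin{definition}
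A \emph{selection} is a family $\gamma=(\gamma_\ell)_{\ell\in\Lines}$ in which each $\gamma_\ell$ is a set of two cells of the line $\ell$. It is \emph{simple} if the sets $\gamma_\ell$ are pairwise disjoint. It is \emph{matchable} if $\bigcup_\ell\gamma_\ell$ contains a permutation.
\end{definition}

There are $\binom n2^{2n}$ selections. If lines are viewed as the vertices of $K_{n,n}$ and cells as its edges, a uniformly random selection is the random bipartite graph in which every vertex independently chooses two distinct neighbours. Walkup proved that this graph has a perfect matching with high probability. In our terms:

\begin{theorem}[Walkup \cite{Walkup}]\label{thm:walkup}
The proportion of selections that are matchable tends to $1$ as $n\to\infty$.
\end{theorem}

\subsection{Two standard estimates}

By Hoeffding's inequality, if $X$ is binomial with parameters $n$ and $1/2$, then
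\begin{equation}\label{eq:hoeffding}
\Pr[X\le n/2-s]\le e^{-2s^2/n}\qquad(s\ge0).
\end{equation}
By the prime number theorem for arithmetic progressions, for each $\delta>0$ and all sufficiently large $x$ there is a prime $p\equiv-1\pmod9$ with $x\le p\le(1+\delta)x$.

\section{From codes to permutations}\label{sec:transfer}

\subsection{Proof strategy}

A random word is exponentially unlikely to be a permutation. We therefore let each codeword specify $4n$ cells, and look for a permutation among them. To keep control of the agreements, we arrange that every cell records a position and a symbol.

\begin{definition}
A \emph{$q$-dictionary} is a family $P=(P(\ell,a))_{\ell\in\Lines,\,a\in[q]}$ of pairwise disjoint sets, in which each $P(\ell,a)$ consists of two cells of the line $\ell$. For a word $u\in[q]^{\Lines}$, we write $P[u]$ for the selection $(P(\ell,u_\ell))_{\ell\in\Lines}$.
\end{definition}

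A $q$-dictionary occupies $4nq$ of the $n^2$ cells, which explains the constant $1/4$ in our results. It is important that rows and columns both select cells. If only the rows did so, a positive proportion of the columns would typically receive no cell at all.

\begin{lemma}\label{lem:agree}
Let $P$ be a $q$-dictionary and let $u,w\in[q]^{\Lines}$. If $\sigma$ and $\tau$ are permutations with $\sigma\subset\bigcup_\ell P(\ell,u_\ell)$ and $\tau\subset\bigcup_\ell P(\ell,w_\ell)$, then $\agr(\sigma,\tau)\le\agr(u,w)$.
\end{lemma}

\begin{proof}
Let $z\in\sigma\cap\tau$. Then $z\in P(\ell,u_\ell)\cap P(\ell',w_{\ell'})$ for some lines $\ell,\ell'$. The sets in the dictionary are pairwise disjoint, so $\ell=\ell'$ and $u_\ell=w_\ell$. We have thus assigned to $z$ a line which contains $z$ and at which $u$ and $w$ agree. Since $\sigma$ has only one cell in each line, different cells of $\sigma\cap\tau$ are assigned different lines.
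\end{proof}

It remains to find one dictionary for which $P[u]$ is matchable for many $u\in C$. We choose the dictionary at random, in such a way that the distribution of $P[u]$ does not depend on $u$. This distribution is not uniform, because the sets of a dictionary must be disjoint. However, it gives every simple selection at least its uniform probability, and that is enough to apply Walkup's theorem.

\subsection{Simple selections}

\begin{lemma}\label{lem:simple}
The proportion of selections that are both simple and matchable is at least $e^{-4}-o(1)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:walkup}, it suffices to show that a uniformly random selection is simple with probability at least $e^{-4}-o(1)$.

First reveal the pairs selected by the rows. For $y\in[n]$, let $j_y$ be the number of these cells that lie in column $y$. Then $\sum_yj_y=2n$, and each $j_y$ is binomial with parameters $n$ and $2/n$. With $s=\lceil\sqrt n\rceil$, we have
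\[
\Pr\Big[\max_yj_y\ge s\Big]\le n\binom ns\Big(\frac2n\Big)^s\le\frac{n\,2^s}{s!}=o(1).
\]
Suppose, then, that $j_y\le\sqrt n$ for all $y$, and put $\delta=\sqrt n/(n-1)$. The selection is simple exactly when, for every $y$, the pair selected by column $y$ avoids the $j_y$ cells already chosen in that column. The conditional probability of this is
\[
\prod_{y}\Big(1-\frac{j_y}n\Big)\Big(1-\frac{j_y}{n-1}\Big)
\ge\prod_y\Big(1-\frac{j_y}{n-1}\Big)^2
\ge\exp\Big(-\frac{4n}{(n-1)(1-\delta)}\Big),
\]
where we used $\log(1-x)\ge-x/(1-\delta)$ for $0\le x\le\delta$. The right-hand side is $e^{-4}-o(1)$.
\end{proof}

\subsection{Random ownership of cells}

Give each cell an \emph{owner}: either its row or its column, each with probability $1/2$, independently for different cells. Let $D_\ell$ be the set of cells owned by the line $\ell$, and put $d_\ell=|D_\ell|$. The sets $D_\ell$ partition $[n]\times[n]$, so
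\begin{equation}\label{eq:sum}
\sum_{\ell\in\Lines}d_\ell=n^2
\end{equation}
for every outcome.

We define a random selection $\Gamma$ as follows. If $d_\ell\ge2$ for all $\ell$, then each line $\ell$ independently selects a uniformly random pair of cells from $D_\ell$. Otherwise $\Gamma$ is undefined.

\begin{lemma}\label{lem:compare}
Let $n\ge4$. For every simple selection $\gamma$,
\[
\Pr[\Gamma=\gamma]\ge e^2\binom n2^{-2n}.
\]
\end{lemma}

\begin{proof}
The $4n$ cells of $\gamma$ are distinct, so the event that $\gamma_\ell\subset D_\ell$ for all $\ell$ has probability $2^{-4n}$. Fix any choice of owners for which this event holds. Then every $d_\ell$ is at least $2$, and the conditional probability that $\Gamma=\gamma$ is
\[
\prod_{\ell\in\Lines}\frac{2}{d_\ell(d_\ell-1)}.
\]
By (\ref{eq:sum}), the average of the $2n$ numbers $d_\ell$ is $n/2$. The AM/GM inequality therefore gives
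\[
\prod_\ell d_\ell\le(n/2)^{2n}\qquad\text{and}\qquad\prod_\ell(d_\ell-1)\le(n/2-1)^{2n}.
\]
It follows that
\[
\Pr[\Gamma=\gamma]\ge2^{-4n}\Big(\frac8{n(n-2)}\Big)^{2n}
=\binom n2^{-2n}\Big(1+\frac1{n-2}\Big)^{2n}.
\]
The last factor is at least $e^2$, since $(1+1/m)^{m+1}\ge e$ for all $m\ge1$.
\end{proof}

Summing Lemma \ref{lem:compare} over the selections counted in Lemma \ref{lem:simple}, we obtain
\begin{equation}\label{eq:matchable}
\Pr[\Gamma\text{ is defined and matchable}]\ge e^{-2}-o(1).
\end{equation}

\subsection{Proof of the transfer theorem}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
We may assume that $C$ is non-empty. Choose the owners at random as above, and let $E$ be the event that $d_\ell\ge2q$ for every line $\ell$. Each $d_\ell$ is binomial with parameters $n$ and $1/2$, and $2q\le n/2-2\epsilon n$. Hence, by (\ref{eq:hoeffding}),
\begin{equation}\label{eq:E}
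\Pr[E\text{ fails}]\le2n\,e^{-8\epsilon^2n}.
\end{equation}

When $E$ holds, choose for each line $\ell$, independently, a uniformly random sequence $z_{\ell,1},\ldots,z_{\ell,2q}$ of distinct cells of $D_\ell$, and set
\[
P(\ell,a)=\{z_{\ell,2a-1},\,z_{\ell,2a}\}\qquad(a\in[q]).
\]
The sets $D_\ell$ are pairwise disjoint, so $P$ is a $q$-dictionary. Let $C'$ be the set of words $u\in C$ for which $P[u]$ is matchable. When $E$ fails, let $C'=\emptyset$.

Fix $u\in C$, and condition on any choice of owners for which $E$ holds. The pairs $P(\ell,u_\ell)$ are then independent, and each is uniformly distributed among the pairs in $D_\ell$. Thus $P[u]$ has the same conditional distribution as $\Gamma$. By (\ref{eq:matchable}) and (\ref{eq:E}),
\[
\Pr[u\in C']=\Pr[E\text{ holds and }\Gamma\text{ is matchable}]\ge e^{-2}-o(1)-2n\,e^{-8\epsilon^2n}.
\]
The error terms do not depend on $u$, $q$ or $C$. Since $e^{-2}>1/8$, the right-hand side is at least $1/8$ once $n$ is large in terms of $\epsilon$. The expectation of $|C'|$ is therefore at least $|C|/8$, and we may fix a dictionary $P$ for which $|C'|\ge|C|/8$.

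For each $u\in C'$, let $\phi(u)$ be any permutation contained in $\bigcup_\ell P(\ell,u_\ell)$. Lemma \ref{lem:agree} shows that $\phi$ has the required property.
\end{proof}

\begin{cor}\label{cor:transfer}
Let $\epsilon$, $n$ and $q$ be as in Theorem \ref{thm:transfer}, and let $1\le k\le n$. If $C\subset[q]^{2n}$ is $k$-separated, then $\omega(n,k)\ge|C|/8$.
\end{cor}

\begin{proof}
For distinct $u,w\in C'$ we have $\agr(\phi(u),\phi(w))<k\le n$. Hence $\phi$ is injective, and its image is $k$-separated.
\end{proof}

\section{Two codes}\label{sec:codes}

Corollary \ref{cor:transfer} calls for codes whose length is a little more than eight times the size of the alphabet. For small $k$ we repeat the coordinates of a Reed--Solomon code. For large $k$ we use a Goppa code on a quotient of the Hermitian curve. Both constructions are well known (see \cite{Stich}); we include direct proofs for completeness.

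\subsection{A repeated Reed--Solomon code}

\begin{lemma}\label{lem:RS}
Let $q$ be a prime power, and suppose that $1\le k\le N\le9q$. There is a $k$-separated subset of $\F_q^N$ of size $q^{\lceil k/9\rceil}$.
\end{lemma}

\begin{proof}
Choose $t_1,\ldots,t_N\in\F_q$ so that no element occurs more than nine times, and put $m=\lceil k/9\rceil$. To each polynomial $f$ of degree less than $m$, associate the word $(f(t_1),\ldots,f(t_N))$. Two distinct such polynomials agree on at most $m-1$ field elements, so their words agree in at most $9(m-1)<k$ positions. As $k\le N$, these $q^m$ words are distinct.
\end{proof}

\subsection{A code from a curve with many points}

Let $p\equiv-1\pmod9$ be a prime, let $q=p^2$, and put
\[
Z=\{(x,y)\in\F_q^2:\ y^9=x^p+x\}.
\]

\begin{lemma}\label{lem:points}
$|Z|=9q-8p$.
\end{lemma}

\begin{proof}
The map $x\mapsto x^p+x$ is the trace from $\F_q$ onto $\F_p$, and each of its fibres has size $p$. A non-zero $y$ satisfies $y^9\in\F_p$ if and only if $y^{9(p-1)}=1$. This equation has $9(p-1)$ solutions, because $9(p-1)$ divides $q-1$. Including $y=0$, we get $|Z|=p\,(9(p-1)+1)=9q-8p$.
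\end{proof}

For a non-zero polynomial $f=\sum_{r=0}^8a_r(x)y^r$ with $a_r\in\F_q[x]$, define its \emph{weight} to be
\[
W(f)=\max_{r:\,a_r\ne0}\big(9\deg a_r+pr\big).
\]
Since $p$ is coprime to $9$, the maximum is attained at exactly one index $r$.

\begin{lemma}\label{lem:zeros}
Such a polynomial $f$ vanishes at no more than $W(f)$ points of $Z$.
\end{lemma}

\begin{proof}
Write $W=W(f)$, and let $r_0$ be the index attaining it. Define a matrix $M(x)$ over $\F_q[x]$, with rows and columns indexed by $\{0,\ldots,8\}$, by
\[
M_{ij}=\begin{cases}a_{i-j}&\text{if }i\ge j,\\ (x^p+x)\,a_{i-j+9}&\text{if }i<j.\end{cases}
\]
This is the matrix of multiplication by $f$ modulo $y^9-x^p-x$. In other words,
\begin{equation}\label{eq:mult}
f(x,y)\,y^j=\sum_{i=0}^8M_{ij}(x)\,y^i\qquad\text{for all }(x,y)\in Z\text{ and }0\le j\le8.
\end{equation}
Every entry satisfies $9\deg M_{ij}\le W+p(j-i)$, with equality if and only if $i-j\equiv r_0\pmod9$. Hence each term in the expansion of $\det M$ has degree at most $W$, and exactly one term has degree $W$. So $\det M$ is a non-zero polynomial of degree $W$.

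Now fix $x_0\in\F_q$, and suppose that $f$ vanishes at $s$ distinct points $(x_0,y_1),\ldots,(x_0,y_s)$ of $Z$. The $y_h$ are ninth roots of a single element, so $s\le9$. By (\ref{eq:mult}), the $s$ vectors $(1,y_h,\ldots,y_h^8)$ lie in the left kernel of $M(x_0)$, and they are linearly independent. After an invertible row operation over $\F_q$, therefore, $s$ rows of $M(x)$ are divisible by $x-x_0$. Thus $(x-x_0)^s$ divides $\det M$. Summing over $x_0$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:AG}
Suppose that $1\le k\le N\le9q-8p$. There is a $k$-separated subset of $\F_q^N$ of size at least $q^{\,k-4p}$.
\end{lemma}

\begin{proof}
Let $V$ be the span of the monomials $x^iy^r$ with $i\ge0$, $0\le r\le8$ and $9i+pr<k$. For each $r$, there are at least $(k-pr)/9$ admissible values of $i$. Hence
\[
\dim V\ge\sum_{r=0}^8\frac{k-pr}9=k-4p .
\]
Choose $N$ distinct points of $Z$, which is possible by Lemma \ref{lem:points}, and evaluate each member of $V$ at these points. The difference of two distinct members of $V$ has weight less than $k$, so by Lemma \ref{lem:zeros} their words agree in fewer than $k$ positions. As $k\le N$, the words are distinct.
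\end{proof}

\section{Proof of main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
If $n$ is large in terms of $\epsilon$, there is a prime $p\equiv-1\pmod9$ such that $q=p^2$ satisfies
\[
\big(\tfrac14-\epsilon\big)n\le q\le\big(\tfrac14-\tfrac\epsilon2\big)n .
\]
Then $4p\le2\sqrt n$. Since $\epsilon\le1/40$, we also have
\[
9q-8p\ge\tfrac{81}{40}\,n-4\sqrt n\ge2n
\]
for large $n$. Lemmas \ref{lem:RS} and \ref{lem:AG} therefore apply with $N=2n$, for every $k\le n$. They provide $k$-separated subsets of $\F_q^{2n}$ of sizes $q^{\lceil k/9\rceil}$ and at least $q^{\,k-2\sqrt n}$ respectively. Apply Corollary \ref{cor:transfer}, with $\epsilon/2$ in place of $\epsilon$, to the larger of the two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The upper bound is (\ref{eq:upper}). Taking $\epsilon=1/40$ in Theorem \ref{thm:explicit}, we have for all large $n$ and all $k\le n$ that
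\[
\omega(n,k)\ge\tfrac18\,(n/5)^{\lceil k/9\rceil}.
\]
This proves the assertion about fixed $k$. If $k>10$, then $8\le2^k$, and so
\[
\omega(n,k)\ge\Big(\tfrac12\,(n/5)^{1/9}\Big)^k\ge n^{k/10}
\]
as soon as $n^{1/90}\ge2\cdot5^{1/9}$. If $k\le10$, the powers of an $n$-cycle form a $k$-separated set of size $n\ge n^{k/10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp} and Corollary \ref{cor:cc}]
Fix $0<\epsilon\le1/40$. By Theorem \ref{thm:explicit}, for all large $n$,
\[
\omega(n,k)^{1/k}\ge8^{-1/k}\,\big(\tfrac14-\epsilon\big)\,n^{\,1-2\sqrt n/k}.
\]
If $k/\sqrt n\to\infty$, the right-hand side is $n^{1-o(1)}$. If $k/(\sqrt n\log n)\to\infty$, it is $(1/4-\epsilon-o(1))n$, and $\epsilon$ may be taken arbitrarily small. Together with (\ref{eq:upper}), this proves Theorem \ref{thm:asymp}.

The permutations fixing each of $1,\ldots,k$ form a $k$-intersecting family, so $\alpha(n,k)\ge(n-k)!\ge n!/n^k$. Corollary \ref{cor:cc} now follows from Theorem \ref{thm:asymp} and (\ref{eq:cc}).
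\end{proof}

\section{Open Problems}\label{sec:open}

For fixed $k$, define
\[
\theta_k=\limsup_{n\to\infty}\frac{\log\omega(n,k)}{\log n}.
\]
The classical sharply transitive groups show that $\theta_k=k$ for $k\le3$, and Theorem \ref{thm:order} gives $\lceil k/9\rceil\le\theta_k\le k$ in general.

\begin{question}
Does $\theta_k/k$ tend to $1$ as $k\to\infty$? Is $\theta_k<k$ for some $k$?
\end{question}

A positive answer to the second part would rule out sharply $k$-transitive subsets of $S_n$ for that $k$ and all large $n$. By Corollary \ref{cor:transfer}, a positive answer to the first part would follow from a statement about ordinary codes: that for large fixed $k$ and infinitely many $q$, there is a $k$-separated subset of $[q]^{9q}$ of size $q^{(1-o_k(1))k}$. Conversely, any upper bound on $\omega(n,k)$ now gives an upper bound for such codes.

The threshold $\sqrt n$ in Theorem \ref{thm:asymp} comes from the Weil bound. An absolutely irreducible curve over $\F_q$ with at least $8q$ rational points has genus $\Omega(\sqrt q)$, so a different choice of curve in Section \ref{sec:codes} would not lower its order.

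\begin{question}
Is $\omega(n,k)=n^{(1-o(1))k}$ when $k=n^\beta$ and $0<\beta\le1/2$?
\end{question}

Finally, the constant $1/4$ in Theorem \ref{thm:asymp} arises because each codeword specifies four times as many cells as a permutation needs. We do not know whether a loss of this kind is necessary.

\begin{question}
If $k=n^\beta$ with $1/2<\beta<1$, is $\omega(n,k)^{1/k}=(1-o(1))n$?
\end{question}

\end{document}
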